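\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Axiomatic power of strings with equal Kolmogorov complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A true statement ``$C(x)>m$'' about plain Kolmogorov complexity can be added to Peano arithmetic as a new axiom. Romashchenko, Shen and Zimand asked whether the power of such axioms distinguishes strings of equal complexity. We count the universal consequences of the axiom by length and by hardness, and find that in this sense it does not. Let $C(x)=n$, and let $T_j$ be arithmetic together with all true universal statements of length at most $j$. For $j<m<n$, with logarithmic precision, the shortest consequence unprovable in $T_j$ has length $t=n-m+j$, and for $k\ge t$ there are $2^{k-t}$ inequivalent such consequences of length at most $k$.

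\smallskip
The answer changes when the axiom is added to a stronger theory $T_i$. We find the corresponding numbers in this case too. They depend on $x$ through its complexity given the halting problem for programs of length at most $i$.

\smallskip
Finally, we characterize the strings that are close, in information distance, to a string whose axiom proves all of $T_k$. They are the strings that solve the halting problem for programs of length at most $k$ with short advice.
\end{abstract}

\maketitle

\section*{Introduction}

The plain complexity $C(x)$ of a binary string $x$ is the length of its shortest description; see~\cite{SUV} for background. Chaitin~\cite{Chaitin} showed that Peano arithmetic ($\PA$) proves no statement ``$C(x)>m$'' once $m$ exceeds some constant. So true statements of this form are natural candidates for new axioms. They were studied by Bienvenu, Romashchenko, Shen, Taveneaux and Vermeeren~\cite{BRSTV}, who compared them with \emph{universal statements}, that is, statements saying that some program does not halt. They showed that the incompressibility of the first incompressible $n$-bit string implies all true universal statements of length at most $n-O(1)$. They also observed that this power is fragile: it is lost when the bound in the axiom is weakened.

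If $x$ and $x'$ are simple given each other, then a lower bound for $C(x)$ provably implies almost the same bound for $C(x')$. Hence axiomatic power, taken with logarithmic precision, depends only on the information contained in a string. Romashchenko, Shen and Zimand~\cite[Question~6]{RSZ} asked whether it depends only on the \emph{amount} of this information, or whether it can distinguish strings of the same complexity. They suggested looking at the lengths of the universal statements that follow from the axiom.

The question is informal, so we have to say what we measure. Let $T_j$ be $\PA$ plus all true universal statements of length at most $j$. A consequence has a length, and it also has a hardness, given by the theories $T_j$ that fail to prove it. We count the consequences for all bounds on these two parameters. Our negative answer refers to this measure; we make no claim about every conceivable one.

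\smallskip
In Section~\ref{sec:pa} we show that these numbers are determined by $C(x)$. For $j=0$ the upper bound is a direct counting argument of the kind used in~\cite{BRSTV}. For larger $j$ that argument needs the halting problem for programs of length at most $j$ as a condition, which leaves open the possibility that strings informative about halting are more powerful. We remove the condition by means of a simple game. (See~\cite{MMSV} for the use of games in complexity theory.)

\smallskip
In Section~\ref{sec:base} we add the axiom to $T_i$ instead of $\PA$. Now information about halting does help, and we determine by how much. This gives strings of equal complexity with very different power.

\smallskip
In Section~\ref{sec:exact} we consider axioms that prove an entire theory $T_k$. We extend the construction of~\cite{BRSTV} to every string that contains the necessary information. We also show that the bound in such an axiom must be nearly exact, even over $T_i$.

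\smallskip
\emph{Conventions.} We fix a decompressor $D(p,y)$ that is provably optimal: for every algorithm $A$ there is a string $\sigma$ such that $\PA$ proves that $D(\sigma p,y)$ and $A(p,y)$ coincide as partial functions. It defines $C(x|y)$, and $C(x)$ is the complexity with empty condition. A program $p$ \emph{halts} if $D$ halts on $p$ with empty condition. The universal statement $U_p$ says that $p$ does not halt, and its \emph{length} is $|p|$. We assume that the empty program halts, so $T_0=\PA$. The theories $T_j$ are sound and prove every true statement about a specific finite computation.

Let $N_j$ be the number of halting programs of length at most $j$, written with exactly $j+1$ bits. From $N_j$ one can find all these programs, and hence enumerate the theorems of $T_j$. It is well known that $C(N_j)=j+O(1)$. Logarithms are binary. When $n$ and $k$ are given, we write
$$\lambda=\lceil\log(n+k+2)\rceil.$$

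\section{Over arithmetic, only the complexity matters}\label{sec:pa}

Let $M_x(m,k,j)$ be the number of universal statements of length at most $k$ that are provable in $\PA+{}$``$C(x)>m$'' but not in $T_j$. Statements that are provably equivalent in $\PA$ are counted once.

\begin{theorem}\label{th:main}
There is a constant $c$ with the following property. Let $C(x)=n$, let $j+c\lambda\le m\le n-c\lambda$, and put $t=n-m+j$. Then
$$M_x(m,k,j)\le 2^{k-t+c\lambda}.$$
If $k\ge t+c\lambda$, then also
$$M_x(m,k,j)\ge 2^{k-t-c\lambda}.$$
\end{theorem}

In particular, the shortest consequence unprovable in $T_j$ has length $n-m+j+O(\log n)$, whatever the string $x$. Up to logarithmic terms the theorem covers all nontrivial cases: for $m\ge n$ the axiom is false, and for $j\ge m$ a true axiom is already provable in $T_j$.

We need two facts about the theories $T_j$. The first is Chaitin's theorem. The second is a provable form of the standard bound on the number of programs that halt late (compare~\cite{VS}). For completeness, both are proved at the end of this section.

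\begin{lemma}\label{lem:chaitin}
For some constant $c_1\ge0$ and all $j$, the theory $T_j$ proves no statement of the form ``$C(y)>j+c_1$''.
\end{lemma}

\begin{lemma}\label{lem:tail}
There is a computable function $\Delta(m,j)=2^{m-j+O(\log(m+2))}$ such that for all $j\le m$:
\begin{enumerate}
\item[(a)] if $\Theta$ is a consistent extension of $T_j$, then $\Theta$ proves ``$C(y)\le m$'' for at most $\Delta(m,j)$ strings $y$ whose true complexity exceeds $m$;
\item[(b)] from $N_j$ and $m$ one can compute a finite set of strings of complexity at most $m$ that misses at most $\Delta(m,j)$ such strings.
\end{enumerate}
\end{lemma}

\subsection{A game with lists}

The game has positive integer parameters $P,L,R,Q$. There are $P$ lists of strings, initially empty. At each move Black may append a string to a list that does not yet contain it. He may also \emph{cross out} a string, which then counts as crossed out in all lists forever. He may cross out at most $Q$ strings in total. At each move White may \emph{select} some strings, at most $Q+PL/R$ in total.

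The game is infinite. A string \emph{survives} if it is never crossed out. A list is \emph{short} if at most $L$ surviving strings ever enter it. White wins if she selects every surviving string that belongs to at least $R$ short lists.

Note that a short list may have far more than $L$ entries, and that White never learns which lists are short.

\subsection{White's strategy}

At any moment, say that a list \emph{points to} its first $L$ entries that are not crossed out, or to all such entries if there are fewer than $L$. White selects a string as soon as $R$ lists point to it.

If a list points to a surviving string, it does so forever, since new entries go to the end. So each list points to at most $L$ surviving strings during the whole game. It follows that at most $PL/R$ surviving strings are selected. The other selected strings are crossed out, so there are at most $Q$ of them. Thus White respects her limit.

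Now let $y$ be a surviving string in a short list. Eventually all non-surviving entries before $y$ are crossed out, and from then on the list points to $y$. So if $y$ belongs to $R$ short lists, it is selected. The strategy is computable from the parameters.

\subsection{Proof of the upper bound}

Let $M=M_x(m,k,j)\ge1$ and $r=\lfloor\log M\rfloor\le k$. Black keeps one list for each program $p$ of length at most $k$. In it he enumerates the set
$$S_p=\{y:\ \PA+\text{``}C(y)>m\text{'' proves }U_p\}.$$
He crosses out a string when he finds a description of length at most $m$ for it. We take
$$P=2^{k+1}-1,\quad L=\Delta(m,j),\quad R=2^r,\quad Q=2^{m+1}.$$

Suppose that $T_j$ does not prove $U_p$. Then $T_j+\neg U_p$ is consistent, and it proves ``$C(y)\le m$'' for every $y\in S_p$. By Lemma~\ref{lem:tail}(a), the list $S_p$ is short. So $x$ survives and belongs to at least $M\ge R$ short lists, and White selects it.

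The play is computable from $m,k,j,r$. Hence $x$ is determined by these numbers and its position among the selected strings, which gives
$$n\le\log(Q+PL/R)+O(\lambda)\le\max(m,\ k+m-j-r)+O(\lambda).$$
If $c$ is large, the inequality $n\le m+O(\lambda)$ contradicts our assumption. Therefore $r\le k+m-j-n+O(\lambda)=k-t+O(\lambda)$.

\subsection{Proof of the lower bound}\label{sub:lower}

We use integer constants $a,b$ that are chosen below, and then take $c$ large compared with them. The constants hidden in $O(\lambda)$ do not depend on $a,b,c$.

Let $v$ be a shortest description of $x$, so $|v|=t+m-j$. Write $v=zu$, where
$$|z|=t+a\lambda,\qquad |u|=m-j-a\lambda.$$
For every string $w$ with $|zw|=k-b\lambda$, let $\varphi_w$ be the statement
$$C(zw)>j+c_1.$$
These lengths are non-negative when $c\ge a+b$. By Lemma~\ref{lem:chaitin}, no $\varphi_w$ is provable in $T_j$. We check four further properties.

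\begin{enumerate}
\item \emph{The statements are short.} Consider the program that contains $j$ in self-delimiting form, followed by $zw$, and searches for a description of $zw$ of length at most $j+c_1$. Its non-halting is provably equivalent to $\varphi_w$. Its length is $k-b\lambda+O(\lambda)$, which is at most $k$ for large $b$.

\item \emph{At least half of them are true.} Consider the strings $z'$ of length $|z|$ such that $C(z'w)\le j+c_1$ for more than half of all $w$. They can be enumerated given $|z|,|w|,j$, and there are at most $2^{j+c_1+2-|w|}$ of them. If $z$ were one of them, we could replace it in $v$ by its position in the enumeration. This would give a description of $x$ of length at most
$$j-|w|+|u|+O(\lambda)=|v|-(k-b\lambda-j)+O(\lambda).$$
Since $k\ge j+c\lambda$, this is less than $|v|$ for large $c$, a contradiction.

\item \emph{The true ones follow from the axiom.} We reason in $\PA$, which knows that $zu$ describes $x$. Suppose that $zw$ has a description $p$ of length at most $j+c_1$. Then $x$ can be computed from $|p|$, $|z|$ and the string $pu$. Hence
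$$C(x)\le j+|u|+O(\lambda)=m-a\lambda+O(\lambda).$$
For large $a$ this contradicts ``$C(x)>m$''.

\item \emph{Few of them are equivalent.} Let $W$ be a nonempty set such that the statements $\varphi_w$ for $w\in W$ are true and provably equivalent. Add the negation of one of them to $T_j$. The resulting theory is consistent and refutes all of them. By Lemma~\ref{lem:tail}(a), $|W|\le\Delta(j+c_1,j)=2^{O(\lambda)}$.
\end{enumerate}

We get at least $2^{|w|-O(\lambda)}=2^{k-t-(a+b)\lambda-O(\lambda)}$ inequivalent consequences, as required.

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:chaitin}]
Given $N_j$ and a number $d$, search for the first theorem of $T_j$ of the form ``$C(y)>j+d$'' and output $y$. If the search succeeds, then by soundness $j+d<C(y)\le j+O(\log(d+2))$. This is impossible when $d$ is a large constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
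For $0\le e\le m$ and $0\le q\le2^{m+1-e}$, let $p_{m,e,q}$ be the program that runs all programs of length at most $m$ and halts when $q2^e$ of them have halted. Its length is at most $m-e+g(m)$ for a computable integer function $g(m)=O(\log(m+2))$. Put $e=m-j+g(m)$ and $\Delta(m,j)=2^e$.

If $e>m$, both claims hold because there are, provably, fewer than $2^{m+1}$ programs of length at most $m$. Otherwise all programs $p_{m,e,q}$ have length at most $j$. Let $q=\lfloor N_m/2^e\rfloor$.

(a) The program $p_{m,e,q+1}$ does not halt. So $T_j$ proves that fewer than $(q+1)2^e\le N_m+2^e$ programs of length at most $m$ halt. It also verifies the outputs of the $N_m$ programs that do halt. If $\Theta$ proved ``$C(y)\le m$'' for $2^e$ further strings, it would be inconsistent.

(b) Knowing $N_j$, we know which of the programs $p_{m,e,\cdot}$ halt, and so we know $q$. Wait until $q2^e$ programs of length at most $m$ have halted, and take their outputs.
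\end{proof}

\section{Over stronger theories, information about halting matters}\label{sec:base}

For $i\le j$, define $M^i_x(m,k,j)$ in the same way as $M_x(m,k,j)$, but using provability in $T_i+{}$``$C(x)>m$''. It is zero when $k\le j$ and the axiom is true, since every true universal statement of length at most $j$ is an axiom of $T_j$.

\begin{theorem}\label{th:base}
There is a constant $c$ with the following property. Let $C(x)=n$, let $i\le j$ and $j+c\lambda\le m\le n-c\lambda$, and put
$$t=C(x|N_i)-m+j.$$
Then $M^i_x(m,k,j)\le2^{k-t+c\lambda}$. If $k\ge\max(t,j)+c\lambda$, then also $M^i_x(m,k,j)\ge2^{k-t-c\lambda}$.
\end{theorem}

So the shortest consequence unprovable in $T_j$ now has length
$$j+\max\bigl(0,\ C(x|N_i)-m\bigr)+O(\log n).$$

\begin{corollary}\label{cor:example}
For large $n$ divisible by $4$ there are strings $x$ and $x'$ of complexity $n+O(1)$ with the following property. Over $T_{n/4}$, the shortest new universal consequence of ``$C(x)>3n/4$'' has length $n/4+O(\log n)$, while for ``$C(x')>3n/4$'' it has length $n/2+O(\log n)$.
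\end{corollary}

\begin{proof}
Let $x=N_n$. The proof of Lemma~\ref{lem:tail}(b) shows that $N_{n/4}$ determines $N_n$ up to an error $\Delta(n,n/4)$. Hence $C(x|N_{n/4})\le3n/4+O(\log n)$. Let $x'$ be an $n$-bit string with $C(x'|N_{n/4})\ge n$. Now apply the formula above with $i=j=n/4$ and $m=3n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:base}]
Note first that
\begin{equation}\label{eq:cond}
n\le i+C(x|N_i)+O(\lambda).
\end{equation}

\emph{Upper bound.} Assume that $M^i_x(m,k,j)\ge1$, and let $r$ be its logarithm, rounded down. Use Lemma~\ref{lem:tail}(b) to compute from $N_i$ a set $E$ of strings of complexity at most $m$ that misses at most $\Delta(m,i)$ of them. Black now enumerates the lists
$$S_p=\{y\notin E:\ T_i+\text{``}C(y)>m\text{'' proves }U_p\},\qquad |p|\le k,$$
and crosses out the strings of complexity at most $m$ outside $E$. So we may take $Q=\Delta(m,i)$, with $P,L,R$ as before.

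Since $T_j$ extends $T_i$, the list $S_p$ is again short whenever $T_j$ does not prove $U_p$. Hence White selects $x$. The play is computable from $N_i$ and $m,k,j,r$, so
$$C(x|N_i)\le\max(m-i,\ k+m-j-r)+O(\lambda).$$
If the first term were the maximum, then~\eqref{eq:cond} would give $n\le m+O(\lambda)$, which is impossible for large $c$. Therefore $r\le k-t+O(\lambda)$.

\emph{Lower bound.} By~\eqref{eq:cond} we have $t>0$ for large $c$. Let $v$ be a shortest description of $x$ given $N_i$, so again $|v|=t+m-j$. Define $z$, $u$ and $\varphi_w$ as in Section~\ref{sub:lower}. Properties (1) and (4) are unchanged. The proof of (2) works for descriptions with condition $N_i$; it uses the assumption $k\ge j+c\lambda$.

Property (3) needs a new argument, since we cannot afford to include $N_i$ in a description of $x$. Instead we recover $N_i$ from the running time of a hypothetical short description of $zw$. Consider the following algorithm, whose input consists of $i,|p|,|z|$ in self-delimiting form, followed by $pu$.
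\begin{itemize}
\item Run $p$. Let $\tau$ be its running time, and let $z'$ be the first $|z|$ bits of its output.
\item Count the programs of length at most $i$ that halt within $\tau$ steps, and write the result as an $(i+1)$-bit string $N$.
\item Output $D(z'u,N)$.
\end{itemize}
Let $B$ be the largest running time of a halting program of length at most $i$, and let $\varphi_w$ be true. Then $\PA$ verifies that no program of length at most $j+c_1$ outputs $zw$ within $B$ steps. Also, $T_i$ proves that for every $\tau\ge B$ exactly $N_i$ programs of length at most $i$ halt within $\tau$ steps.

Now reason in $T_i$. If $\varphi_w$ fails, then some $p$ of length at most $j+c_1$ outputs $zw$, and its running time exceeds $B$. The algorithm then finds $z'=z$ and $N=N_i$, and outputs $x$. Hence $C(x)\le j+|u|+O(\lambda)\le m$ for large $a$. So $\varphi_w$ follows from the axiom over $T_i$, and we count as before.
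\end{proof}

\section{Axioms that prove all short universal statements}\label{sec:exact}

So far the bound $m$ was at least logarithmically smaller than the true complexity. Such axioms never prove an entire theory $T_k$ substantially stronger than the base theory, even for the powerful string of Corollary~\ref{cor:example}.

\begin{theorem}\label{th:margin}
There is a constant $c$ with the following property. Let $C(x)=n>m$ and $k\ge i+c\lambda$. If $T_i+{}$``$C(x)>m$'' proves all axioms of $T_k$, then $m\ge n-c\lambda$.
\end{theorem}

\begin{proof}
Let $F$ be the conjunction of all true universal statements of length at most $k$. Put $j=k-a\lambda$ for a large constant $a$, and take $c\ge a$, so that $j\ge i$. The theory $T_j$ does not prove $F$. Otherwise $N_k$ could be computed from $N_j$ and $k$, contrary to $C(N_k)=k+O(1)$. It follows that $T_j$ does not prove ``$C(x)>m$'', so $j<m$.

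Given $N_k,j,m$, enumerate the strings $y$ for which the consistent theory $T_j+\neg F$ proves ``$C(y)\le m$''. Omit those in the set provided by Lemma~\ref{lem:tail}(b). By the two parts of that lemma, at most $2\Delta(m,j)$ strings remain, and $x$ is among them. Hence
$$n\le k+(m-j)+O(\lambda)=m+a\lambda+O(\lambda).\qedhere$$
\end{proof}

Nearly exact bounds are sensitive to small changes in the string. To get a property of the information in $x$, we therefore allow any string close to $x$.

\begin{theorem}\label{th:exact}
For all $x$ and $k$ there are a string $y$ and a number $m<C(y)$ such that
$$C(y|\la x,N_k\ra)=O(1),\qquad C(\la x,N_k\ra|y)=O(1),$$
and $\PA+{}$``$C(y)>m$'' proves all axioms of $T_k$. Conversely, if a true statement ``$C(y)>m$'' implies all axioms of $T_k$ in $\PA$, then $C(N_k|\la y,m,k\ra)=O(1)$.
\end{theorem}

\begin{proof}
For the converse, take each $p$ of length at most $k$ and wait until it halts or $U_p$ is derived from the axiom. Exactly one of these events occurs, so we find $N_k$.

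For the first claim we adapt the idea, used in~\cite{BRSTV}, of taking the first incompressible candidate. Let $z=\la x,N_k\ra$, let $p$ be a shortest description of $z$, and put $\ell=|p|$. Let $d$ be a large constant and $m=\ell+d$. The \emph{candidates} are the pairs $\la z,s\ra$ with $|s|=2d$, ordered lexicographically by $s$.

Some candidate has complexity greater than $m$. Indeed, fewer than $2^{\ell-d+1}$ strings $z'$ satisfy $C(\la z',s\ra)\le m$ for all $s$ of length $2d$, and they can be enumerated given $\ell$ and $d$. If $z$ were one of them, we could describe it by $d$, followed by its position written with exactly $\ell-d+1$ bits, from which $\ell$ is recovered. This would give $C(z)\le\ell-d+O(\log d)<\ell$.

Let $y$ be the first candidate of complexity greater than $m$. Since $d$ is constant, both conditional complexities in the statement are bounded. Consider the following algorithm, whose input is $d$ in self-delimiting form, followed by $p$.
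\begin{itemize}
\item Compute $z$ from $p$, and read off $N_k$ and $k$.
\item Wait for the first $\tau$ such that more than $N_k$ programs of length at most $k$ halt within $\tau$ steps.
\item Output the first candidate that has no description of length at most $|p|+d$ halting within $\tau$ steps.
\end{itemize}
For large $d$, the corresponding program has length $\ell+O(\log d)\le m$.

Let $B$ be a time by which every candidate before $y$ has received a description of length at most $m$. Then $\PA$ verifies this fact, and also that at most $N_k$ programs of length at most $k$ halt within $B$ steps.

Now reason in $\PA+{}$``$C(y)>m$''. Suppose that one of the universal axioms of $T_k$ fails. Then the moment $\tau$ exists and exceeds $B$. At this moment all candidates before $y$ have short descriptions, and by the axiom $y$ has none. So the algorithm outputs $y$, and $C(y)\le m$, a contradiction.
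\end{proof}

\textbf{Remark:} With logarithmic precision, Theorem~\ref{th:exact} says the following. Some string within information distance $d$ of $x$ has an axiom proving $T_k$ if and only if $C(N_k|x)\le d$. By symmetry of information, $C(N_k|x)=k-C(x)+C(x|N_k)$ with the same precision. Thus the two ways of distinguishing strings found in Sections~\ref{sec:base} and~\ref{sec:exact} measure the same function $k\mapsto C(x|N_k)$, while the numbers in Theorem~\ref{th:main} depend only on its value at $k=0$.

\end{document}
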